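\documentclass[reqno]{amsart}
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Nb}{\overline{N}}

\title{Hayman's Problem on $ff'$ for Arbitrary Small Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $ff'-a$ has infinitely many zeros, for any transcendental meromorphic function $f$ in the plane and any nonzero small function $a$ of $f$. This answers a question raised by Chiang in 1994. We also bound the characteristic of $f$ by the counting function of the distinct zeros of $ff'-a$. The proof constructs an auxiliary function from a Wronskian of polynomials in the $2$-jet of $f$. Its growth is controlled by means of the valuations of the differential field generated by $f$.
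\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper settles the problem of the existence of zeros of $ff'-a$, where $a$ is a small function of the meromorphic function $f$.

Let $f$ be a transcendental meromorphic function in $\C$. We use the standard notations of Nevanlinna theory \cite{Hay2}. A meromorphic function $a$ is a {\em small function of $f$} if $T(r,a)=o(T(r,f))$ as $r\to\infty$ outside a set of finite measure. Our result is the following one:

\begin{theorem}\label{teo:main}
Let $f$ be a transcendental meromorphic function in $\C$ and let $a\not\equiv0$ be a small function of $f$. Then $ff'-a$ has infinitely many zeros. More precisely, there is a constant $C=C(f,a)$ such that
\begin{equation}\label{eq:main}
T(r,f)\leq C\,\Nb\Big(r,\frac{1}{ff'-a}\Big)
\end{equation}
for all $r$ in a set of positive lower logarithmic density. If $a$ has a nonzero residue, or if it is the derivative of a small function, then \eqref{eq:main} holds outside a set of finite measure.
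\end{theorem}

Hayman \cite{Hay1} showed in 1959 that $f^nf'$ takes every nonzero finite value infinitely often when $n\geq3$, and he conjectured the same for $n=1,2$, see \cite{Hay-L}. The case $n=2$ is due to Mues \cite{Mue}. The case $n=1$ was solved in 1995 by Bergweiler--Eremenko \cite{Ber-E} and Chen--Fang \cite{Che-F}, through iteration theory and normal families.

In 1994 Y.-M. Chiang asked whether, for $n=1$, the value may be replaced by a small function, see \cite{Ber}. Bergweiler \cite{Ber} gave a positive answer when $a$ is a polynomial and $f$ has finite order. The theorems of Bergweiler--Pang \cite{Ber-P} and Pang--Nevo--Zalcman \cite{Pan-N-Z}, applied to $f^2/2$, cover rational $a$ and arbitrary $f$. See also the recent work of Huang--Wang \cite{Hua-W} for polynomial $a$. For a general small function, Zhang \cite{Zha} obtained the conclusion when $\delta(\infty,f)>7/9$, and Yu \cite{Yu} proved that at least one of $ff'-a$ and $ff'+a$ has infinitely many zeros. Theorem \ref{teo:main} has no restriction on $f$ or on $a$. We make no claim on the size of the constant $C$.

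Let us describe the difficulty. Put
\[
D=\frac1a\frac{d}{dz},\qquad Q=fDf-1=\frac{ff'-a}{a},
\]
and let $x$ be a primitive of $a$. Where $Q$ is small, $f$ is close to one of the solutions $\pm\sqrt{2x+c}$ of the equation $Q=0$. The constant $c$ varies from one region to another and $x$ is in general multivalued. Hence there is no finite list of targets to which one could apply the second main theorems for small functions of Osgood \cite{Osg}, Steinmetz \cite{Ste} or Yamanoi \cite{Yam}.

We deal with all the targets at the same time. We work in a differential field $K$ generated by $f$ over a field $k$ of small functions. A valuation $\nu$ of $K$, trivial on $k$, is {\em monotone} if $\nu(D\varphi)\geq\nu(\varphi)$ for every $\varphi\in K$. A subset of $\C$ is {\em thin} if its counting function is negligible with respect to $T(r,f)$. Precise definitions are in Section \ref{sec:fields}. We deduce Theorem \ref{teo:main} from the existence of an auxiliary function:

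\begin{theorem}\label{teo:auxiliary}
There are $0\neq\Phi\in K$ and a thin set $\Sigma\subset\C$ such that:
\begin{itemize}
\item[a)] $\nu(\Phi)\geq0$ and $\nu(f\Phi)\geq0$, for every monotone valuation $\nu$ of $K$.
\item[b)] Every pole of $\Phi$ or of $f\Phi$ is a zero of $ff'-a$ or belongs to $\Sigma$.
\end{itemize}
\end{theorem}

The function $\Phi$ is a quotient of powers of a Wronskian $W$ and of $Q$. The entries of $W$ come from a family of polynomials in $f,Df,D^2f$. We need two properties of this family. First, its members have pole order at most $N$ times that of $Q$ at the poles of $f$, whatever their multiplicity. Second, its mean order of vanishing along a pair of solutions $\pm\sqrt{2x+c}$ is greater than $N$. The choice of the family depends on the algebraic relations among $f,Df,D^2f$.

Two of the tools are borrowed. Multiplying the entries of a Wronskian by a large, almost invariant, space of small functions is the device of Osgood \cite{Osg} and Steinmetz \cite{Ste}. Mean orders of vanishing are familiar in Diophantine approximation, see Corvaja--Zannier \cite{Cor-Z}, McKinnon--Roth \cite{McK-R} and Ru--Vojta \cite{Ru-V}. The word ``monotone'' is taken from \cite{Asc-D-H}. We use neither normal families nor the known case of a constant $a$.

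In Section \ref{sec:fields} we relate valuations to the Nevanlinna characteristic. Sections \ref{sec:jets}, \ref{sec:statements} and \ref{sec:construction} provide the family of polynomials. In Section \ref{sec:wronskians} we estimate the value of the Wronskian, and in Section \ref{sec:zeros} we prove Theorems \ref{teo:auxiliary} and \ref{teo:main}.

\section{Differential Fields and Monotone Valuations}\label{sec:fields}
We fix $f$ and $a$ as in Theorem \ref{teo:main}, and we keep the notations $D$ and $Q$.

\subsection{The Differential Field}
Let $x$ be a germ of primitive of $a$, so that $Dx=1$. There are two possibilities:
\begin{itemize}
\item {\em Non-exact case:} $a$ has a nonzero residue. Then $x$ has infinitely many branches, hence it is transcendental over the field of meromorphic functions in $\C$. We put $K=\C(f,Df,D^2f,\ldots)$ and $k=\C$.
\item {\em Exact case:} $x$ is meromorphic in $\C$. We put $K=\C(x,f,Df,D^2f,\ldots)$ and we let $k$ be the algebraic closure of $\C(x)$ in $K$.
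\end{itemize}
In both cases $k\subset K$ are fields of meromorphic functions stable under $D$, and $k$ is algebraically closed in $K$. In the exact case $k$ is finite over $\C(x)$, since $K$ is either purely transcendental or finitely generated over $\C(x)$.

We put ${\mathcal R}=[1,\infty)$ in the non-exact case, and also when $x$ is a small function. Otherwise $x$ is a transcendental meromorphic function. By a theorem of Hayman--Miles \cite{Hay-M}, any such function satisfies $T(r,x)=O(T(r,x'))$ on a set of positive lower logarithmic density, and we take this set as $\mathcal R$.

We denote by $S(r)$ any quantity that is $o(T(r,f))$ as $r\to\infty$ in $\mathcal R$ outside a set of finite measure. For a discrete set $\Sigma\subset\C$, let $\Nb(r,\Sigma)$ be its integrated counting function. We say that $\Sigma$ is {\em thin} if $\Nb(r,\Sigma)=S(r)$.

\begin{lemma}\label{lema:basic}
We have $T(r,c)=S(r)$ for $c\in k$, and $m(r,D\varphi/\varphi)=S(r)$ for $0\ne\varphi\in K$. Moreover, $f$ is transcendental over $k$ and $Q\neq0$.
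\end{lemma}
\begin{proof}
In the exact case $T(r,x)=S(r)$ and the elements of $k$ are algebraic over $\C(x)$. This gives the first statement. In particular $f\notin k$, so $f$ is transcendental over $k$. Any $\varphi\in K$ satisfies $T(r,\varphi)=O(T(r,f))$ in $\mathcal R$ outside a set of finite measure. Thus the second statement follows from the lemma on the logarithmic derivative.

If $Q=0$, the zeros and poles of $f$ are zeros or poles of $a$. Then $T(r,f'/f)=S(r)$, and $f^2=a/(f'/f)$ gives $T(r,f)=S(r)$, which is absurd.
\end{proof}

\subsection{A Valuative Criterion}
We consider Krull valuations of arbitrary rank. Inequalities with rational coefficients are read in the divisible hull of the value group.

\begin{definition}
A valuation $\nu$ of $K$ is {\em monotone} if it is trivial on $k$ and $\nu(D\varphi)\geq\nu(\varphi)$ for every $\varphi\in K$.
\end{definition}

\begin{proposition}\label{prop:criterion}
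Assume that $\Phi\in K$ satisfies $\nu(\Phi)\geq0$ for every monotone valuation $\nu$, and let $\Sigma$ be a discrete set containing the poles of $\Phi$. There is a constant $C$ such that $T(r,\Phi)\leq C\,\Nb(r,\Sigma)+S(r)$.
\end{proposition}
\begin{proof}
Let ${\mathcal A}\subset K$ be the $k$-algebra generated by all the quotients $D\varphi/\varphi$. The monotone valuations are exactly those whose ring contains $\mathcal A$. Hence $\Phi$ is integral over $\mathcal A$, by \cite[Corollary 5.22]{Ati-M}.

The coefficients of an equation of integral dependence are polynomials in finitely many $c_i\in k$ and $D\varphi_j/\varphi_j$. By Lemma \ref{lema:basic} we get $m(r,\Phi)=S(r)$. Let $n_z$ be the sum of the pole orders of $1/a$ and of the $c_i$ at a point $z$. Since $\varphi_j'/\varphi_j$ has only simple poles, the same equation bounds the pole order of $\Phi$ at $z$ by $C(1+n_z)$, with $C$ independent of $z$. Then $N(r,\Phi)\leq C\,\Nb(r,\Sigma)+S(r)$.
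\end{proof}

\section{Jet Polynomials and Pole Orders}\label{sec:jets}
Let $X=(X_0,X_1,X_2)$ be indeterminates. For $P\in k[X]$, we write
\[
P[f]=P(f,Df,D^2f).
\]
The monomial $X_0^{i_0}X_1^{i_1}X_2^{i_2}$ has {\em degree} $d=i_0+i_1+i_2$ and {\em weight} $w=i_1+2i_2$.

\subsection{Three Degree Functions}
For $0\neq P\in k[X]$, we define:
\begin{itemize}
\item $d(P)$ is the total degree of $P$.
\item $d_1(P)$ is the degree in $1/\zeta$ of $P(u/\zeta+v,-u/\zeta^2,2u/\zeta^3)$, where $u,v,\zeta$ are indeterminates.
\item $d_2(P)$ is the maximum of $2d+w$ over the monomials of $P$.
\end{itemize}
The three functions are additive on products. Put $G=X_0X_2-2X_1^2$. The {\em standard monomials}
\[
X_0^iX_1^jX_2^lG^g,\qquad i,l,g\geq0,\quad j\in\{0,1\},
\]
form a basis of $k[X]$. They are homogeneous both for the degree and for the weight, and they have
\begin{equation}\label{eq:degrees}
\begin{aligned}
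d&=i+j+l+2g,&\qquad w&=j+2l+2g,\\
d_1&=i+2j+3l+3g,& d_2&=2i+3j+4l+6g.
\end{aligned}
\end{equation}
Indeed, the substitution defining $d_1$ sends $G$ to $2uv/\zeta^3$. The leading term of a standard monomial under this substitution is a nonzero multiple of $u^{i+j+l+g}v^g\zeta^{-d_1}$, and it determines $(i,j,l,g)$. It follows that each of $d(P),d_1(P),d_2(P)$ is the maximum of its values on the standard monomials occurring in $P$.

\begin{lemma}\label{lema:poles}
Let $z_0$ be a pole of $f$ of order $n$, with $a(z_0)\neq0,\infty$, and let $0\ne P\in\C[X]$. The pole order of $P[f]$ at $z_0$ is at most $d_1(P)$ if $n=1$, and at most $d_2(P)+(n-2)d(P)$ if $n\geq2$.
\end{lemma}
\begin{proof}
A monomial of degree $d$ and weight $w$ gives a pole of order $nd+w$. This settles the case $n\geq2$. For $n=1$, put
\[
\zeta=-2Df/D^2f,\qquad u=-\zeta^2Df,\qquad v=f+\zeta Df.
\]
Then $(f,Df,D^2f)=(u/\zeta+v,-u/\zeta^2,2u/\zeta^3)$. The Laurent expansion of $f$ shows that $\zeta$ has a simple zero at $z_0$ and that $u,v$ are holomorphic there.
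\end{proof}

\subsection{The Spaces $V_N$}
Let $V_N$ be the $\C$-vector space spanned by the standard monomials such that
\[
d\leq2N,\qquad d_1\leq3N,\qquad d_2\leq5N.
\]
By \eqref{eq:degrees}, they also satisfy $w\leq 2d_1/3\leq2N$. In the situation of Lemma \ref{lema:poles}, the pole order of $P[f]$ is at most $(2n+1)N$ for every $P\in V_N$. Note that $2n+1$ is the pole order of $Q$.

\begin{lemma}\label{lema:dimensions}
We have $\dim V_N=\frac{55}{72}N^3+O(N^2)$. For a fixed nonconstant $Y\in k[X]$, the image of $V_N\otimes k$ in $k[X]/(Y)$ has dimension $\lambda(Y)N^2+O(N)$, where
\[
\lambda(Y)=\tfrac14\,d(Y)+\tfrac14\,d_1(Y)+\tfrac5{24}\,d_2(Y).
\]
\end{lemma}
\begin{proof}
Consider the polytope
\[
\{(i,l,g)\in{\mathbb R}^3_{\geq0};\ i+l+2g\leq2,\ \ i+3l+3g\leq3,\ \ i+2l+3g\leq\tfrac52\}.
\]
The facets given by these three inequalities project to the following polygons in the $(l,g)$-plane:
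\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
\text{facet}&\text{vertices}&\text{area}\\ \hline
d&(0,0),\ (\frac12,0),\ (0,\frac12)&1/8\\
d_1&(\frac12,0),\ (1,0),\ (\frac12,\frac12)&1/8\\
d_2&(\frac12,0),\ (\frac12,\frac12),\ (0,\frac56),\ (0,\frac12)&5/24
\end{array}
\]
The polytope is the union of the cones from the origin over these facets. Hence its volume is
$\frac13\left(2\cdot\frac18+3\cdot\frac18+\frac52\cdot\frac5{24}\right)=\frac{55}{144}$.
Since $j$ takes two values, we get the first formula.

The multiples of $Y$ in $V_N\otimes k$ are the products $YP$ with
\[
d(P)\leq2N-d(Y),\quad d_1(P)\leq3N-d_1(Y),\quad d_2(P)\leq5N-d_2(Y).
\]
Thus we must count the standard monomials of $V_N$ that violate one of these inequalities. By the table, and up to $O(N)$, each of the top $d(Y)$ values of $d$ is taken $N^2/4$ times, and the same holds for the top $d_1(Y)$ values of $d_1$. Each of the top $d_2(Y)$ values of $d_2$ is taken $5N^2/24$ times, because the parity of $d_2$ determines $j$. Only $O(N)$ monomials violate two of the inequalities.
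\end{proof}

\section{Statements on Mean Orders}\label{sec:statements}
Let ${\mathfrak p}\subset k[X]$ be the prime ideal of the polynomials $P$ with $P[f]=0$. We use the same letter for its extensions to larger rings. In this section we attach several flags of vector spaces to a family $P_1,\ldots,P_h$ of homogeneous polynomials in $\C[X]$.

\subsection{The Generic Flag}
Let $y$ be an indeterminate and consider the ideal
\begin{equation}\label{eq:generic}
{\mathfrak a}=(X_0^2-y,\ X_0X_1-1,\ X_0X_2+X_1^2)\subset k(y)[X].
\end{equation}
It is a maximal ideal, with residue field of degree two over $k(y)$. Its zeros are the points $\pm(\eta,\eta^{-1},-\eta^{-3})$, where $\eta=\sqrt y$. They are the $2$-jets of a generic pair of solutions of $Q=0$. For $e\geq1$ we put
\[
\Lambda_e=\Big\{c\in k(y)^h;\ \sum_jc_jP_j\in{\mathfrak a}^e+{\mathfrak p}\Big\}.
\]

\subsection{The Special Flags}
Near a given solution, we can separate the two points. Let $\bar k$ be an algebraic closure of $k$ and consider the discrete valuation ring $R=\bar k(\tau)[[\varepsilon]]$, where $\tau,\varepsilon$ are indeterminates. For $\alpha\in\bar k^*\cup\{\infty\}$, we define $s_\alpha,A_\alpha\in\bar k[\tau][[\varepsilon]]$ by
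\[
s_\alpha=1,\quad A_\alpha=\alpha(1+\varepsilon/\alpha^2)^{1/2}\quad(\alpha\neq\infty);
\qquad
s_\infty=\varepsilon,\quad A_\infty=(1+2\varepsilon^2\tau)^{1/2}.
\]
Consider the ideal
\begin{equation}\label{eq:special}
{\mathfrak b}_\alpha=(X_0-A_\alpha,\ X_0X_1-s_\alpha^2,\ X_0X_2+X_1^2)\subset R[X].
\end{equation}
It is the ideal of the point $(A_\alpha,s_\alpha^2/A_\alpha,-s_\alpha^4/A_\alpha^3)\in R^3$. For $0\ne P\in k[X]$, write $P^\alpha=s_\alpha^{d(P)}P(X/s_\alpha)$. Let ${\mathfrak p}_\alpha\subset R[X]$ be generated by the $P^\alpha$ with $0\neq P\in\mathfrak p$. We define $\Lambda_e^\alpha\subset\bar k(\tau)^h$ as the image modulo $\varepsilon$ of
\[
\Big\{c\in R^h;\ \sum_jc_jP_j\in{\mathfrak b}_\alpha^e+{\mathfrak p}_\alpha\Big\}.
\]

\begin{lemma}\label{lema:nakayama}
The codimension of $\Lambda_e^\alpha$ is at most
$\dim_{\bar k(\tau)}R[X]/({\mathfrak b}_\alpha^e+{\mathfrak p}_\alpha+(\varepsilon))$.
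\end{lemma}
\begin{proof}
By Nakayama's Lemma, this dimension is the minimal number of generators of the finite $R$-module $R[X]/({\mathfrak b}_\alpha^e+{\mathfrak p}_\alpha)$. Since $R$ is principal, the submodule generated by $P_1,\ldots,P_h$ needs no more generators. Its reduction modulo $\varepsilon$ is $\bar k(\tau)^h/\Lambda^\alpha_e$.
\end{proof}

\subsection{Admissible Families}
We denote $\delta_j=d(P_j)$ and $\delta=(\delta_1+\cdots+\delta_h)/h$.

\begin{definition}\label{def:admissible}
Let $\beta>0$ be a rational number. The family $P_1,\ldots,P_h$ is {\em $\beta$-admissible} if the following properties hold:
\begin{itemize}
\item[A1:] The functions $P_j[f]$ are linearly independent over $k$.
\item[A2:] $\delta<2\beta$.
\item[A3:] There is $0\leq\theta<\beta$ such that, at every pole of $f$ outside a thin set, all the $P_j[f]$ have pole order at most $(2n+1)\theta$, where $n$ is the order of the pole of $f$.
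\item[A4:] There is $e_0\geq1$ such that $\sum_{e=1}^{e_0}\dim\Lambda_e\geq h\beta$ and $\sum_{e=1}^{e_0}\dim\Lambda^\alpha_e\geq h\beta$, for every $\alpha\in\bar k^*\cup\{\infty\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:admissible}
There is a $\beta$-admissible family, for some $\beta>0$.
\end{proposition}

\section{Construction of Admissible Families}\label{sec:construction}
Here we prove Proposition \ref{prop:admissible}. We distinguish three cases, according to the algebraic relations among $f,Df,D^2f$ over $k$.

\subsection{Relations of First Order}
Assume that $f$ and $Df$ are algebraically dependent over $k$. Take an irreducible $Y\in k[X_0,X_1]$ belonging to $\mathfrak p$. We claim that the family $1,X_0$ is $\frac12$-admissible. Properties A1 and A2 are clear.

The zeros and poles of $a$ and of the nonzero coefficients of $Y$ form a thin set. At a pole of $f$ of order $n$ outside this set, the term in $X_0^iX_1^j$ of $Y$ gives a pole of order $n(i+j)+j$. These orders are pairwise distinct when $n>d(Y)$, which is incompatible with $Y[f]=0$. Thus $n\leq d(Y)$, and A3 holds with $\theta=d(Y)/(2d(Y)+1)$.

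Since $Q\neq0$, the polynomial $Y$ is not a multiple of $X_0X_1-1$. Hence $Y(\eta,\eta^{-1})\neq0$, so that ${\mathfrak a}+{\mathfrak p}=(1)$ and $\dim\Lambda_1=2$. Moreover $\dim\Lambda_1^\alpha\geq1$, because $X_0-A_\alpha\in{\mathfrak b}_\alpha$. This gives A4 with $e_0=1$.

\medskip
In the two remaining cases, we take as $P_1,\ldots,P_h$ a maximal family of standard monomials of $V_N$ satisfying A1. Then $\delta\leq2N$, and the bound in A3 holds with $\theta=N$. It is therefore enough to find $N$ and $e_0$ such that
\begin{equation}\label{eq:goal}
\sum_{e=1}^{e_0}\dim\Lambda_e>hN
\quad\text{and}\quad
\sum_{e=1}^{e_0}\dim\Lambda^\alpha_e>hN\ \text{ for all }\alpha.
\end{equation}
Indeed, the family is then $\beta$-admissible for $\beta=N+1/h$.

\subsection{Relations of Second Order}
Assume that $f,Df$ are algebraically independent over $k$ and that ${\mathfrak p}\neq0$. Then ${\mathfrak p}=(Y)$, where $Y$ is irreducible and involves $X_2$. Put $\lambda=\lambda(Y)>0$. By Lemma \ref{lema:dimensions}, we have $h=\lambda N^2+O(N)$.

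Let $m\geq0$ be the multiplicity of $Y$ at the point $(\eta,\eta^{-1},-\eta^{-3})$, and let $m'\geq1$ be the degree of $Y$ in the variables $X_1,X_2$.

\begin{lemma}\label{lema:multiplicities}
We have $\lambda\geq\frac{55}{24}m$ and $\lambda\geq\frac54m'$.
\end{lemma}
\begin{proof}
The polynomial $Y(\eta,\eta^{-1},X_2)$ is nonzero, since otherwise $X_0X_1-1$ would divide $Y$. Hence $m\leq\deg_{X_2}Y$. A standard monomial has degree $l+g\leq d_1/3$ in $X_2$. We obtain $d_1(Y)\geq3m$.

Let us show that $d(Y)\geq2m$ and $d_2(Y)\geq5m$. This is clear if $Y$ is proportional to $X_0X_2+X_1^2$, since then $m=1$. Otherwise
\[
Y(\eta,u/\eta,-u^2/\eta^3)\in k[\eta,\eta^{-1},u]
\]
is nonzero, and it is divisible by $(u-1)^m$. A monomial of degree $d$ and weight $w$ becomes $\pm\eta^{d-2w}u^w$. The coefficient of some power of $\eta$ is a nonzero multiple of $(u-1)^m$ in $k[u]$. Hence $Y$ has two monomials with the same value of $d-2w$ whose weights differ by at least $m$. The one of larger weight has $w\geq m$ and $d\geq2m$, as desired. We conclude that $\lambda\geq(\frac24+\frac34+\frac{25}{24})m=\frac{55}{24}m$.

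Next, $Y$ has a monomial with $d\geq m'$ and $w\geq m'$. Then it also contains a standard monomial with this property. By \eqref{eq:degrees}, the latter has $d_1\geq d+w/2\geq3m'/2$ and $d_2\geq3m'$. Thus $\lambda\geq(\frac14+\frac38+\frac58)m'=\frac54m'$.
\end{proof}

The quotient of the local ring of a surface point of multiplicity $\mu$ in affine $3$-space by the $e$-th power of its maximal ideal has length at most $\mu e(e+1)/2$. Since $\mathfrak a$ has degree two, we get
\[
\operatorname{codim}\Lambda_e\leq 2m\cdot e(e+1)/2.
\]
Modulo $\varepsilon$, the polynomial $Y^\alpha$ is $Y$ when $\alpha\neq\infty$, and it is the homogeneous part of highest degree of $Y$ when $\alpha=\infty$. Its restriction to the plane $X_0=\alpha$, respectively $X_0=1$, is nonzero and has degree at most $m'$. Hence its multiplicity at the point defined by ${\mathfrak b}_\alpha$ modulo $\varepsilon$ is at most $m'$. By Lemma \ref{lema:nakayama},
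\[
\operatorname{codim}\Lambda^\alpha_e\leq m'\cdot e(e+1)/2.
\]
Put $\kappa=\max\{2m,m'\}$. Lemma \ref{lema:multiplicities} gives $\kappa<8\lambda/9$. For $N$ even and $e_0=3N/2$, all the sums in \eqref{eq:goal} are at least
\[
\Big(\frac32\lambda-\frac9{16}\kappa\Big)N^3+O(N^2).
\]
This is greater than $hN=\lambda N^3+O(N^2)$ for large $N$.

\subsection{Absence of Relations}
Assume that ${\mathfrak p}=0$. Then the family is a basis of $V_N$ and $h=\frac{55}{72}N^3+O(N^2)$. We take $N$ divisible by $5$ and $e_0=7N/5$. Since $\frac25\cdot\frac{55}{72}=\frac{11}{36}$, property \eqref{eq:goal} holds for large $N$ once we bound the sums of the codimensions by $(I+o(1))N^4$, with a constant $I<11/36$.

For the special flags, Lemma \ref{lema:nakayama} gives $\operatorname{codim}\Lambda_e^\alpha\leq\binom{e+2}{3}$. We can take $I=(7/5)^4/24<1/6$.

For the generic flag we need a finer count. Take $P\in V_N\otimes k(y)$ and write
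\[
P\big(X_0,\ X_0(\xi_1+y^{-1}),\ X_0(\xi_2-y^{-2})\big)=\sum_{b,c\geq0}P_{bc}(X_0)\,\xi_1^b\xi_2^c.
\]
After inverting $X_0$, the maximal ideal $\mathfrak a$ is generated by $X_0^2-y,\xi_1,\xi_2$. Thus $P\in{\mathfrak a}^e$ if and only if $(X_0^2-y)^{e-b-c}$ divides $P_{bc}$ whenever $b+c<e$.

A monomial of degree $d$ and weight $w$ contributes to $P_{bc}$ a multiple of $X_0^d$, and it does so only if $d\geq b+c$ and $w\geq b+2c$. Recall that $d\leq2N$, $2d+w\leq5N$ and $w\leq2N$. Hence $P_{bc}=0$ when $b+2c>2N$. Otherwise, the exponents of $X_0$ in $P_{bc}$ lie in an interval of length $N\ell(b/N,c/N)$, where
\[
\ell(b,c)=\min\Big\{2,\frac{5-b-2c}{2}\Big\}-b-c.
\]
So the divisibility of $P_{bc}$ imposes at most
\[
\min\{2(e-b-c),\ N\ell(b/N,c/N)+1\}
\]
linear conditions. Let $\Omega\subset{\mathbb R}^2_{\geq0}$ be given by $b+c\leq7/5$ and $b+2c\leq2$. Note that $\ell>0$ on $\Omega$. We sum over $b,c$ and $e\leq e_0$, and we use the identity
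\[
\int_0^u\min\{2v,\ell\}\,dv=u^2-(u-\ell/2)_+^2,
\]
where $(\cdot)_+$ is the positive part. We obtain $\sum_{e\leq e_0}\operatorname{codim}\Lambda_e\leq(I+o(1))N^4$, with
\[
I=\iint_\Omega\Big[\big(\tfrac75-b-c\big)^2-\big(\tfrac75-b-c-\tfrac12\ell(b,c)\big)_+^2\Big]\,db\,dc.
\]
The function $\frac75-b-c-\frac12\ell$ equals $\frac25-\frac{b+c}2$ for $b+2c\leq1$, and it equals $\frac3{20}-\frac b4$ for $b+2c\geq1$. We split $I=I_0-I_1-I_2$ accordingly.

If an affine function on a triangle takes the values $0,0,\gamma$ at the vertices, the integral of its square is $\gamma^2/6$ times the area. The domain $\Omega$ is the triangle $b+c\leq7/5$ minus the triangle with vertices $(0,1),(0,\frac75),(\frac45,\frac35)$. Hence
\[
I_0=\iint_\Omega\big(\tfrac75-b-c\big)^2\,db\,dc=\frac{2401}{7500}-\frac{32}{7500}.
\]
The term $I_1$ is the integral of $(\frac25-\frac{b+c}2)^2$ over the triangle $b+c\leq4/5$ minus the triangle with vertices $(0,\frac12),(0,\frac45),(\frac35,\frac15)$. The term $I_2$ is the integral of $(\frac3{20}-\frac b4)^2$ over $0\leq b\leq3/5$, $1\leq b+2c\leq2$. Hence
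\[
I_1=\frac{64}{7500}-\frac{27}{80000},\qquad
I_2=\frac12\int_0^{3/5}\Big(\frac3{20}-\frac b4\Big)^2db=\frac9{4000}.
\]
Finally,
\[
I=\frac{73301}{240000}<\frac{11}{36},
\]
because $36\cdot73301=2638836<2640000$. This completes the proof of Proposition \ref{prop:admissible}.

\section{Truncated Taylor Series and Wronskians}\label{sec:wronskians}
We fix a $\beta$-admissible family $P_1,\ldots,P_h$ and rational numbers $\beta_1,\beta_2$ with
\begin{equation}\label{eq:betas}
\max\{\theta,\delta/2\}<\beta_2<\beta_1<\beta.
\end{equation}

\subsection{Taylor Series}
Put $\bar E=\bar k$ in the exact case and $\bar E=\C(x)$ in the non-exact case. In both cases $\bar E$ contains $\bar k$ and $x$, and it is linearly disjoint from $K$ over $k$. The derivation $D$ extends to the compositum $\tilde K=K\bar E$ and preserves $\bar E$. Its field of constants is $\C$, since $\tilde K$ is algebraic over a field of meromorphic germs. We have a ring homomorphism
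\[
\tilde K\to\tilde K[[t]],\qquad \varphi\mapsto\widehat\varphi=\sum_{j\geq0}\frac{D^j\varphi}{j!}\,t^j.
\]
Note that $t=\widehat x-x$.

Let $\nu$ be a monotone valuation of $K$. We extend it to a valuation of $\tilde K$ that is trivial on $\bar E$. Any extension has this property in the exact case, and we take the Gauss extension in the non-exact case. Denote by $\mathcal O$ its ring and by $\mathfrak m$ the maximal ideal. We say that a series {\em has value at least $\gamma$} if all its coefficients do. For $\varphi$ in $K$ or in $\bar E$, the series $\widehat\varphi$ has value at least $\nu(\varphi)$.

If $u_1,\ldots,u_q\in\bar E$ are linearly independent over $\C$, their Wronskian is a nonzero element of $\bar E$, hence a unit of $\mathcal O$. Then $\widehat u_1,\ldots,\widehat u_q$ are linearly independent modulo $\mathfrak m$. It follows that the values of the coefficients of $\sum c_i\widehat u_i$, with $c_i\in\tilde K$, attain a minimum, equal to $\min\nu(c_i)$. We denote this minimum by $\nu$ as well. It is a valuation on the algebra of such series, because $({\mathcal O}/{\mathfrak m})[[t]]$ is a domain. For a finite-dimensional $\C$-subspace $U\subset\bar E$, we write ${\mathcal O}\widehat U$ for the $\mathcal O$-module generated by the $\widehat u$ with $u\in U$. It is free of rank $\dim U$.

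When $\nu(f)\leq0$, we put
\[
\sigma=-\nu(f)\geq0,\qquad \rho=\nu(Q/f^2)=\nu(Q)+2\sigma\geq0,
\]
\[
F=(F_0,F_1,F_2)=f^{-1}\big(\widehat f,\widehat{Df},\widehat{D^2f}\big)\in{\mathcal O}[[t]]^3.
\]
Since $D(f^2)=2+2Q$ and $DQ=fD^2f+(Df)^2$, the three series
\begin{equation}\label{eq:contact}
F_0^2-1-2t/f^2,\qquad F_0F_1-1/f^2,\qquad F_0F_2+F_1^2
\end{equation}
have value at least $\rho$. We say that $\nu$ is {\em tangent} if $\nu(f)\leq0$ and $\rho>0$.

\subsection{Adapted Matrices}
The essential point in the next statement is that the space $H$ does not depend on the valuation.

\begin{proposition}\label{prop:matrices}
There is a finite-dimensional $\C$-subspace $H\subset\bar E$ with the following property. For every tangent $\nu$, there are an $h\times h$ matrix $M$ with entries in ${\mathcal O}\widehat H$ and integers $e_1,\ldots,e_h\geq0$ such that:
\begin{itemize}
\item[1)] $e_1+\cdots+e_h\geq h\beta$.
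\item[2)] $\sum_jM_{ij}P_j(F)$ has value at least $e_i\rho$, for each $i$.
\item[3)] $\nu(\det M)\leq(\beta-\beta_1)\rho$.
\end{itemize}
\end{proposition}
\begin{proof}
{\em First step: the generic matrix.} Choose a basis of $k(y)^h$ adapted to the flag $\Lambda_1\supset\cdots\supset\Lambda_{e_0}$ and clear denominators. By A4, we get a matrix $M^0$ over $k[y]$, with determinant $\Delta(y)\neq0$, and integers $e_i$ satisfying 1), such that
\[
\sum_jM^0_{ij}P_j\in{\mathfrak a}_0^{e_i}+{\mathfrak p}\quad\text{in }k[y][X].
\]
Here ${\mathfrak a}_0$ is generated by the three polynomials in \eqref{eq:generic}. Let us perform the substitution
\[
c\mapsto\widehat c\ \ (c\in k),\qquad y\mapsto f^2+2t,\qquad X\mapsto fF.
\]
It kills $\mathfrak p$. It sends $y,X_0,X_1,X_2$ to series of value at least $-2\sigma$. By \eqref{eq:contact}, it sends the generators of ${\mathfrak a}_0$ to series of value at least $\rho-2\sigma$. Let $M_{ij}$ be the image of $M_{ij}^0$ multiplied by $f^{\delta_j-C}$. For a large integer $C$, independent of $\nu$, these entries belong to ${\mathcal O}[[t]]$ and 2) holds.

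The constant term of $\det M$ is $f^{h\delta-hC}\Delta(f^2)$. It is nonzero, as $f$ is transcendental over $k$. Thus 3) also holds, unless
\begin{equation}\label{eq:exception}
(\beta-\beta_1)\rho<hC\sigma+\nu(\Delta(f^2)).
\end{equation}

{\em Second step: the center of an exceptional valuation.} Assume \eqref{eq:exception}. We are going to define $\alpha\in\bar k^*\cup\{\infty\}$ and an element $\epsilon\in\mathfrak m$.

If $\sigma>0$, then $\nu(\Delta(f^2))\leq0$. We put $\alpha=\infty$ and $\epsilon=1/f$, so that $\nu(\epsilon)=\sigma$.

If $\sigma=0$, then $\nu(\Delta(f^2))>0$. Write $\Delta(f^2)=c\prod_i(f-\alpha_i)$, with $c,\alpha_i\in\bar k$. The Taylor series of $\Delta(f^2)\in K$ vanishes modulo $\mathfrak m$. Hence $\widehat f\equiv\widehat\alpha$ modulo $\mathfrak m$, for one of the roots $\alpha=\alpha_i$. Since $\nu(Q)=\rho>0$, we get $\alpha D\alpha\equiv1$. As $\nu$ is trivial on $\bar k$, this means that $\alpha D\alpha=1$. In particular $\alpha\neq0$ and $\widehat\alpha^{\,2}=\alpha^2+2t$. We put $\epsilon=f^2-\alpha^2$. We have $\nu(f-\alpha')=0$ for every $\alpha'\neq\alpha$ in $\bar k$, and therefore $\nu(\Delta(f^2))\leq2\deg(\Delta)\,\nu(\epsilon)$.

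In both cases $\alpha$ belongs to a finite set independent of $\nu$. Moreover, \eqref{eq:exception} gives an integer $L\geq1$, independent of $\nu$, such that
\begin{equation}\label{eq:truncation}
L\,\nu(\epsilon)\geq e_0\rho.
\end{equation}

{\em Third step: the special matrices.} For each of these finitely many $\alpha$, choose a basis adapted to the flag $\Lambda_1^\alpha\supset\cdots\supset\Lambda^\alpha_{e_0}$ and lift it to $R^h$. We get $M^\alpha\in\operatorname{GL}_h(R)$ and integers $e_i\leq e_0$ satisfying 1), such that
\[
\sum_jM_{ij}^\alpha P_j\in{\mathfrak b}_\alpha^{e_i}+{\mathfrak p}_\alpha.
\]
We truncate these relations, as well as $A_\alpha$, modulo $\varepsilon^L$, and we clear the denominators in $\tau$. Now $M^\alpha$ has entries in $\bar k[\tau,\varepsilon]$, its determinant is nonzero modulo $\varepsilon$, and the relations hold in $\bar k[\tau,\varepsilon][X]$ modulo $\varepsilon^L$. Let us perform the substitution
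\[
c\mapsto\widehat c\ \ (c\in\bar k),\qquad\tau\mapsto t,\qquad\varepsilon\mapsto\epsilon,\qquad
X\mapsto\begin{cases}fF,&\alpha\neq\infty,\\ F,&\alpha=\infty.\end{cases}
\]
It takes values in ${\mathcal O}[[t]]$ and it kills the generators $P^\alpha$ of ${\mathfrak p}_\alpha$. By \eqref{eq:truncation}, the image of $\varepsilon^L$ has value at least $e_0\rho$.

The three generators in \eqref{eq:special} go to series of value at least $\rho$. For the last two, this is \eqref{eq:contact}. For the first one, the images of $X_0^2$ and $A_\alpha^2$ are both congruent, up to value $\rho$, to $f^2+2t$ if $\alpha\ne\infty$, and to $1+2t/f^2$ if $\alpha=\infty$. The image of $X_0+A_\alpha$ is a unit of ${\mathcal O}[[t]]$, since its constant term is $2\alpha$, respectively $2$, modulo $\mathfrak m$. Hence the image of $X_0-A_\alpha$ has value at least $\rho$.

Let $M$ be the image of $M^\alpha$. When $\alpha\neq\infty$, we multiply its $j$-th column by the unit $f^{\delta_j}$. Then 2) holds. Up to a unit, $\det M$ is congruent modulo $\mathfrak m$ to a finite sum $\sum\widehat c_i\,t^i$, with $c_i\in\bar k$ not all zero. The first nonzero coefficient of this series is a unit. Thus $\nu(\det M)=0$ and we have 3).

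In all cases, the entries of $M$ are $\mathcal O$-linear combinations of series $\widehat c\,t^i$ taken from a finite list independent of $\nu$. Since $t=\widehat x-x$ and $x\in\mathcal O$, the space $H$ exists.
\end{proof}

\subsection{The Wronskian}
In the exact case, let $E$ be a finite Galois extension of $k$ containing $H$. Choose a basis $B$ of $E$ over $\C(x)$ that is permuted by $\operatorname{Gal}(E/k)$. We obtain one by multiplying a normal basis of $E/k$ by a basis of $k/\C(x)$. In the non-exact case, put $E=\C(x)$ and $B=\{1\}$.

Let $U_J$ be the $\C$-vector space with basis $\{x^ib;\ 0\leq i<J,\ b\in B\}$. By expressing $H\cdot B$ in the basis $B$, we find $0\neq q\in\C[x]$ and $J_0\geq0$ such that
\[
q\,H\,U_J\subset U_{J+J_0},\quad\text{for every }J.
\]
We fix $J\geq1$ such that $\beta_1J\geq\beta_2(J+J_0)$, and we put $p=h\dim U_{J+J_0}$. Let $W$ be the Wronskian, with respect to $D$, of the $p$ elements
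\begin{equation}\label{eq:entries}
x^i\,b\,P_j[f],\qquad 0\leq i<J+J_0,\quad b\in B,\quad 1\leq j\leq h.
\end{equation}

\begin{lemma}\label{lema:wronskian}
We have $W\neq0$ and $W^2\in K$. Outside a thin set, the poles of $W^2$ are poles of $f$, and at a pole of $f$ of order $n$ the pole order of $W^2$ is at most $2p(2n+1)\theta$.
\end{lemma}
\begin{proof}
By A1 and linear disjointness, the $P_j[f]$ are linearly independent over $E$. Then the elements \eqref{eq:entries} are linearly independent over $\C$, so $W\neq0$. In the exact case, $\operatorname{Gal}(KE/K)$ permutes them, hence $W^2\in K$. In the non-exact case, the translations $x\mapsto x+c$ act on them by unipotent matrices. Then $W\in K[x]$ is invariant under these translations, hence $W\in K$.

We remove the thin set in A3 and the zeros and poles of $a$. In the exact case, we also remove the points where $x$ takes a value at which the algebraic functions in $B$ have a pole or a branch point. The removed set is thin. At any other point $z_0$, the field $KE$ embeds over $K$ in the field of meromorphic germs, and $x$ and the elements of $B$ become holomorphic. If the germs \eqref{eq:entries} have pole order at most $\mu$, then $W$ has pole order at most $p\mu$. Indeed, multiplying all the entries by $(z-z_0)^\mu$ multiplies the Wronskian by $(z-z_0)^{p\mu}$. We conclude by A3.
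\end{proof}

\begin{proposition}\label{prop:value}
Let $\nu$ be a monotone valuation. If $\nu(f)>0$, then $\nu(W)\geq0$. If $\nu(f)\leq0$, then $\nu(W)\geq p(\beta_2\rho-\delta\sigma)$.
\end{proposition}
\begin{proof}
If $\nu(f)>0$, all the derivatives of the elements \eqref{eq:entries} are in $\mathcal O$. Assume that $\nu(f)\leq0$. Denote ${\mathcal L}_J=({\mathcal O}\widehat U_J)^h$ and consider the truncation map
\[
\Theta:{\mathcal L}_{J+J_0}\to{\mathcal O}[[t]]/(t^p),\qquad (u_1,\ldots,u_h)\mapsto\sum_ju_jP_j(F).
\]
Both modules are free of rank $p$. Since $P_j(F)=f^{-\delta_j}\widehat{P_j[f]}$, we have
\[
\nu(\det\Theta)=\nu(W)+p\delta\sigma.
\]
Thus we have to show that $\nu(\det\Theta)\geq p\beta_2\rho$. This is clear if $\rho=0$, so we assume that $\nu$ is tangent.

Take $M$ and $e_i$ as in Proposition \ref{prop:matrices}, and put $\omega=\nu(\det M)$. Consider the map
\[
\Psi:{\mathcal L}_J\to{\mathcal L}_{J+J_0},\qquad u\mapsto\widehat q\,uM,
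\]
where $u$ is a row vector. Let the value of a vector be the minimum of the values of its components. If $u$ has value zero, then $\Psi(u)\operatorname{adj}(M)=\widehat q\,(\det M)\,u$ has value $\omega$, and hence $\Psi(u)$ has value at most $\omega$. Therefore $\Psi$ is injective, and its elementary divisors over the valuation ring $\mathcal O$ have value at most $\omega$. In the natural bases, $\Psi$ then has a maximal minor of value at most $h\omega\dim U_J$.

Take the images under $\Psi$ of the basis vectors of ${\mathcal L}_J$, together with the basis vectors of ${\mathcal L}_{J+J_0}$ complementary to that minor. These $p$ vectors have a determinant of value at most $h\omega\dim U_J$. A basis vector of ${\mathcal L}_J$ with entry $\widehat u$ in the $i$-th place is sent by $\Theta\Psi$ to $\widehat q\,\widehat u\sum_jM_{ij}P_j(F)$, which has value at least $e_i\rho$. The complementary vectors are sent by $\Theta$ to vectors of nonnegative value. Taking determinants, we get
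\[
\nu(\det\Theta)\geq\Big(\sum_ie_i\rho-h\omega\Big)\dim U_J\geq h\beta_1\rho\dim U_J\geq p\beta_2\rho.\qedhere
\]
\end{proof}

\section{Zeros of $ff'-a$}\label{sec:zeros}
We now put together the results of the previous sections.

\subsection{The Auxiliary Function}
Let us prove Theorem \ref{teo:auxiliary}. In view of \eqref{eq:betas}, there is an even positive integer $s$ such that $sp\beta_2$ is an integer and
\[
sp(2\beta_2-\delta)\geq1,\qquad sp(\beta_2-\theta)\geq1.
\]
We define
\[
\Phi=W^s/Q^{sp\beta_2}.
\]
By Lemmas \ref{lema:basic} and \ref{lema:wronskian}, it is a nonzero element of $K$.

Let $\nu$ be a monotone valuation. If $\nu(f)>0$, then $\nu(Q)=0$, so $\nu(\Phi)\geq0$ by Proposition \ref{prop:value}. If $\nu(f)\leq0$, the same proposition gives
\[
\nu(\Phi)\geq sp(\beta_2\rho-\delta\sigma)-sp\beta_2(\rho-2\sigma)=sp(2\beta_2-\delta)\sigma\geq\sigma.
\]
In both cases $\nu(\Phi)\geq0$ and $\nu(f\Phi)\geq0$. This is statement a).

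Let $\Sigma$ be the thin set in Lemma \ref{lema:wronskian}. It contains the zeros and poles of $a$. Take $z_0\notin\Sigma$ that is not a zero of $ff'-a$. If $f$ is holomorphic at $z_0$, then so are $\Phi$ and $f\Phi$. If $f$ has a pole of order $n$ at $z_0$, then $Q$ has a pole of order $2n+1$, and $\Phi$ has a zero of order at least
\[
sp(\beta_2-\theta)(2n+1)\geq n.
\]
Thus $\Phi$ and $f\Phi$ are again holomorphic at $z_0$. This is statement b).

\subsection{The Characteristic of $f$}
Let us prove Theorem \ref{teo:main}. By Theorem \ref{teo:auxiliary}, we can apply Proposition \ref{prop:criterion} to $\Phi$ and to $f\Phi$, with the union of $\Sigma$ and the zeros of $ff'-a$ as the discrete set. Since $f=f\Phi/\Phi$, there is a constant $C_0$ such that
\[
T(r,f)\leq T(r,f\Phi)+T(r,\Phi)+O(1)\leq C_0\,\Nb\Big(r,\frac1{ff'-a}\Big)+S(r).
\]
Hence \eqref{eq:main} holds with $C=2C_0$, for all $r\in\mathcal R$ outside a set of finite measure. Removing such a set does not change the lower logarithmic density. Moreover, ${\mathcal R}=[1,\infty)$ when $a$ has a nonzero residue or a small primitive. Finally $T(r,f)/\log r\to\infty$, so $ff'-a$ has infinitely many zeros. Theorem \ref{teo:main} is proved.

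\begin{corollary}
Let $f$ be a transcendental meromorphic function in $\C$ and let $a\not\equiv0$ be a small function of $f$. Then $f'-af^3$ has infinitely many zeros that are not zeros of $f$.
\end{corollary}
\begin{proof}
Put $g=1/f$, so that $gg'+a=(af^3-f')/f^3$. By \eqref{eq:main} for $g$ and $-a$, this function has infinitely many zeros at which $a$ is finite and nonzero. At such a point $g$ is finite and nonzero.
\end{proof}

\end{document}
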